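\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hz}{\widehat z}
\newcommand{\hW}{\widehat W}

\title{Exact Spacing Tests for Gaussian Processes\\
without the Kac--Rice Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the theorem of Aza\"is, De Castro and
Mourareau that their grid-less test on the mean of a stationary Gaussian
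process is exact. Earlier proofs count critical points with a weighted
Kac--Rice formula. We slide a small window over the index set, ask whether it
contains the maximizer, and integrate out the gradient at its center. Only
Gaussian regression, a first-order Taylor expansion and bounded convergence
are used. Uniqueness and non-degeneracy of the maximizer are obtained as
consequences. The same computation gives the exactness and the unbiasedness of
the randomized grid test, with no passage through finite grids, and the
studentized versions of both tests.
\end{abstract}

\noindent{\small\emph{MSC:} 62E15, 62F03, 60G15.
\emph{Keywords:} spacing test, Gaussian process, Gaussian regression,
Super-Resolution.}

\section{Introduction}

\subsection{Grid-less testing from the first two knots}

A large gap between the first two knots $\lambda_1\ge\lambda_2$ of Least-Angle
Regression (LARS) is evidence that the data contain a signal. With finitely
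many normalized predictors, the Spacing test turns this gap into an exact
$p$-value, the ratio $\overline\Phi(\lambda_1)/\overline\Phi(\lambda_2)$ of two
Gaussian tails. The proof is elementary: one sums over the possible positions
of the maximum and performs a regression at each of them, see \cite{ADM18}.

In Super-Resolution the predictors form a continuum, and their correlations
with the data form a smooth Gaussian process $X$ on a torus. Aza\"is, De Castro
and Mourareau \cite{ADM} showed that the Gaussian tails must then be weighted
by a Hessian determinant. Their main result \cite[Theorem~4]{ADM} states that
the resulting statistic $S^{\mathrm{Rice}}$ is uniform on $[0,1]$ under the
null. This raises a question.
\begin{itemize}
\item \emph{Can the elementary proof be carried out on the continuum?}
\end{itemize}
We show that it can, if positions are replaced by windows of side $\eps$. Given
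the rest of the process, the maximizer falls in a window essentially when the
gradient at the center falls in a small parallelepiped. The volume of this
parallelepiped is the determinant.

\subsection{A comparison with earlier proofs}

The proof in \cite{ADM}, like that of the Kac--Rice test of Taylor, Loftus and
Tibshirani \cite{TLT}, sums over all critical points with a weight that selects
the highest one. It rests on the weighted Rice formula
\cite[Theorem~6.4]{AW}. It also uses the assumption that $X$ is Morse, the
Tsirelson--Lifshits theorem on uniqueness of the maximizer, and a study of the
singular process that defines the second knot. Aza\"is, Dalmao and De Castro
\cite{ADD} extended the theorem to non-stationary fields on manifolds, a setting
we do not consider, and removed the Morse assumption. Their proof uses the same
uniqueness theorem and a Kac--Rice formula adapted to the singular process. The
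recent power study \cite{ADD26} builds on it. The Kac--Rice formula itself has a
simplified proof \cite{AAL}, which obtains it for almost every level by the area
formula, and then reaches the level zero by truncating the number of roots and
proving continuity in the level.

None of these ingredients appears below. We follow one maximizer and count
nothing. The identity we start from is therefore exact for every $\eps$, and the
other critical points play no role. As for the second knot, we only need it to
be measurable.

Several ideas are borrowed. The regression, and the description of a global
maximum by an inequality between the value and the residual, come from
\cite{TTA,TLT,ADM}. Conditioning through a small horizontal window goes back to
Kac and Slepian \cite{KS}. It is used for local maxima in \cite{CS}, where the
window probabilities are evaluated by the Kac--Rice formula. Skovgaard's density
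formula for minimum contrast estimators \cite{Sk} is close in spirit, and the
expansion in Lemma~\ref{lem} is the usual linearization of such an estimator.
The unbiasedness argument of Appendix~\ref{app:unb} adapts that of \cite{ADM18}.

\subsection{Contribution}

The contribution is the proof in Section~\ref{sec:known}. It establishes
\cite[Theorem~4]{ADM} for $\mathcal C^2$-paths, with no Morse assumption and no
restriction on the rank of the covariance (Theorem~\ref{thm:rice}). We also
observe that the randomization in the grid test of \cite{ADM} cancels the
determinant exactly. The three other theorems of \cite{ADM} then follow in a few
lines each (Theorems~\ref{thm:trice}, \ref{thm:grid} and~\ref{thm:tgrid}).

\subsection*{Outline}

Section~\ref{sec:not} fixes the notation and Section~\ref{sec:known} contains
the whole proof of the main theorem. The rest consists of consequences: unknown
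variance in Section~\ref{sec:unknown}, the grid test in Section~\ref{sec:grid}
with proofs in the appendix, and Super-Resolution in Section~\ref{sec:SR}.

\section{Notations and problem formulation}\label{sec:not}

\subsection{Hypothesis testing problem}

Let $\T=(\R/2\pi\Z)^d$; points of $\T$ near $0$ are identified with vectors of
$\R^d$. We observe a real Gaussian process $X$ on $\T$ with
$\mathcal C^2$-paths, mean $\mu$ and covariance
$\mathrm{Cov}(X(y),X(z))=\sigma^2\rho(y-z)$, where $\sigma>0$, $\rho(0)=1$ and
\begin{equation}\label{A}
\rho(y)<1\quad\text{for all }y\neq0. \tag{$\mathbf A$}
\end{equation}
These assumptions hold throughout. We test $\HH_0:\mu=0$ against
$\HH_1:\mu\neq0$. The model of \cite{ADM} is the case
\begin{equation}\label{model}
d=2,\qquad X(t,\theta)=\mathrm{Re}\big(e^{-\imath\theta}Z(t)\big),\qquad
\rho(t,\theta)=\Gamma(t)\cos\theta,
\end{equation}
with $Z$ a complex Gaussian process. The assumption made there,
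$|\Gamma(t)|<1$ for $t\ne0$, gives \eqref{A}.

Almost sure limits of jointly Gaussian variables are $L^2$ limits, so
$z\mapsto X(z)$ is also $\mathcal C^2$ as an $L^2$-valued map. Hence $\mu$ and
$\rho$ are $\mathcal C^2$, $\rho'(0)=0$, and the gradient $X'(z)$ has covariance
$\sigma^2\Lambda$ with $\Lambda:=-\rho''(0)$. This matrix is positive definite.
Indeed, if $a^\top\Lambda a=0$ then $X-\mu$ is constant along the direction $a$,
so $\rho(sa)=1$ for all $s\in\R$, and $a=0$ by \eqref{A}. Thus $X'(z)$ has a
continuous density $p_z$, bounded uniformly in $z$. We write $\phi$ and
$\overline\Phi$ for the standard Gaussian density and survival function.

\subsection{Regression and the two knots}

Set
\[
b(y):=\sigma^{-2}\Lambda^{-1}\mathrm{Cov}(X'(0),X(y))=-\Lambda^{-1}\rho'(y).
\]
The first expression shows that $b$ is $\mathcal C^2$, and the second that
$b(0)=0$ and $b'(0)=\mathrm{Id}$. The regression of $X$ on its value and its
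gradient at $z$ reads
\begin{equation}\label{reg}
X(z+\cdot)=X(z)\,\rho+\langle X'(z),b\rangle+W_z .
\end{equation}
For fixed $z$, the variables $X(z)$, $X'(z)$ and the residual $W_z$ are
uncorrelated, hence independent, whatever the mean. The residual belongs to
\[
\mathcal W:=\{w\in\mathcal C^2(\T):\ w(0)=0,\ w'(0)=0\}.
\]
On this space define
\[
L(w):=\sup_{y\neq0}\frac{w(y)}{1-\rho(y)}\in(-\infty,+\infty],
\]
which is Borel as a supremum of continuous functions of $w$.

Let $\hz$ be a maximizer of $X$, chosen as a Borel function of the path, for
instance the first one in the lexicographic order of $[0,2\pi]^d$. Since
$X'(\hz)=0$, the residual at this point is
$\hW:=W_{\hz}=X(\hz+\cdot)-X(\hz)\rho$. The two knots and the Hessian remainder
of \cite{ADM} are
\[
\lambda_1:=X(\hz),\qquad \lambda_2:=L(\hW),\qquad
R:=\hW''(0)=X''(\hz)+\lambda_1\Lambda .
\]

\section{The window method: a grid-less approach}

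\subsection{The known variance case}\label{sec:known}

We first see how a small gradient at the origin moves the maximizer of a
deterministic function.

\begin{lemma}\label{lem}
Let $w\in\mathcal W$, $\ell\in\R$, $v\in\R^d$ and $H:=\ell\Lambda-w''(0)$. Let
$y_\eps$ be any maximizer of $f_\eps:=\ell\rho+w+\eps\langle v,b\rangle$, and
let $\eps\downarrow0$.
\begin{itemize}
\item[$(a)$] If $\ell<L(w)$, then $y_\eps$ stays away from $0$.
\item[$(b)$] If $\ell>L(w)$, then $0$ is the only maximizer of $f_0$, the matrix
$H$ is positive definite, and $y_\eps/\eps\to H^{-1}v$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $f_\eps\to f_0$ uniformly, every limit point of $y_\eps$ maximizes $f_0$.
Now
\[
f_0(0)-f_0(y)=\ell\,(1-\rho(y))-w(y).
\]
In case $(a)$ this is negative for some $y$, so $0$ is not a limit point. In
case $(b)$ it is at least $(\ell-L(w))(1-\rho(y))$. So $0$ is the only maximizer
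of $f_0$, and comparing Hessians at $0$ gives
$H\succcurlyeq(\ell-L(w))\Lambda\succ0$. Therefore $y_\eps\to0$, and the last
claim follows from
\[
0=f_\eps'(y_\eps)=-(H+o(1))\,y_\eps+\eps\,(v+o(1)).\qedhere
\]
\end{proof}

To state the joint law, we use the dominating measure
$\nu(\dd z,\dd w):=\sigma^{-1}p_z(0)\,\P\{W_z\in\dd w\}\,\dd z$ on
$\T\times\mathcal W$.

\begin{proposition}\label{prop}
For any mean $\mu$, the law of $(\lambda_1,\hz,\hW)$ is
\begin{equation}\label{law}
\det\big(\ell\Lambda-w''(0)\big)\,\1_{\{\ell>L(w)\}}\,
\phi\Big(\frac{\ell-\mu(z)}{\sigma}\Big)\,\dd\ell\ \nu(\dd z,\dd w).
\end{equation}
\end{proposition}

\begin{proof}
Let $F\ge0$ be bounded and continuous on $\T\times\mathcal C^2(\T)$. Assume first
that, for some $K$, $F(z,f)=0$ whenever the operator norm of $f''$ exceeds $K$
somewhere. Put $Y_z:=X(z)\rho+W_z$ and $H_z:=-Y_z''(0)$.

\smallskip\noindent$\bullet$ \emph{An exact identity.}
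Let $Q=[-\frac12,\frac12]^d$ and $0<\eps<1$. The set of $z$ such that
$\hz-z\in\eps Q$ has volume $\eps^d$. By Fubini's theorem,
\begin{align}
\E\,F\big(\hz,X(\hz+\cdot)\big)
&=\int_\T\eps^{-d}\,
\E\Big[F\big(\hz,X(\hz+\cdot)\big)\1_{\{\hz-z\in\eps Q\}}\Big]\dd z\notag\\
&=\int_\T\int_{\R^d}
\E\Big[F\big(z+y_\eps,f_\eps(y_\eps+\cdot)\big)\1_{\{y_\eps\in\eps Q\}}\,
p_z(\eps v)\Big]\dd v\,\dd z.\label{window}
\end{align}
In the second line we have integrated out $X'(z)=\eps v$, which is independent
of $Y_z$. By \eqref{reg}, this turns $X(z+\cdot)$ into
$f_\eps=Y_z+\eps\langle v,b\rangle$, and $\hz-z$ into a maximizer $y_\eps$ of
$f_\eps$.

\smallskip\noindent$\bullet$ \emph{Domination.}
The quantity in brackets in \eqref{window} is bounded by a constant. It vanishes
unless $|v|\le K\sqrt d$, because wherever it is nonzero
\[
\eps|v|=|f_\eps'(0)-f_\eps'(y_\eps)|\le K|y_\eps|\le K\eps\sqrt d .
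\]

\smallskip\noindent$\bullet$ \emph{The limit.}
Fix $z$. Since $X(z)$ has a density and is independent of $W_z$, almost surely
$X(z)\neq L(W_z)$, and Lemma~\ref{lem} applies. If $X(z)<L(W_z)$, the bracket is
zero for small $\eps$. If $X(z)>L(W_z)$, then $y_\eps/\eps\to H_z^{-1}v$ and
$f_\eps(y_\eps+\cdot)\to Y_z$ in $\mathcal C^2(\T)$. So the bracket tends to
$F(z,Y_z)\1_{\{v\in H_zQ\}}\,p_z(0)$ for every $v$ off the boundary of $H_zQ$.
This parallelepiped has volume $\det H_z$, and bounded convergence gives
\begin{equation}\label{limit}
\E\,F\big(\hz,X(\hz+\cdot)\big)=
\int_\T\E\Big[F(z,Y_z)\det(H_z)\,\1_{\{X(z)>L(W_z)\}}\Big]p_z(0)\,\dd z .
\end{equation}

For a general bounded continuous $F\ge0$, apply \eqref{limit} to
$F(z,f)\min\{1,(K-\|f''\|_\infty)_+\}$ and let $K\uparrow\infty$. The two sides
of \eqref{limit} thus define the same Borel probability measure. Its image under
$(z,f)\mapsto(f(0),z,f-f(0)\rho)$ is \eqref{law}, because
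$X(z)\sim\mathcal N(\mu(z),\sigma^2)$ is independent of $W_z$.
\end{proof}

\begin{remark}\label{rem}
By \eqref{law}, $\lambda_1>\lambda_2$ almost surely. Lemma~\ref{lem}$(b)$ then
shows that, almost surely, the maximizer is unique and $X''(\hz)$ is negative
definite. The rule used to choose $\hz$ is therefore irrelevant.
\end{remark}

We arrive at the main theorem. In the model \eqref{model} it is
\cite[Theorem~4]{ADM}, since $\det(u\Lambda-r)=\det(-u\Lambda+r)$ when $d=2$.

\begin{theorem}\label{thm:rice}
For a symmetric matrix $r$ and $\ell\in\R$, let
\[
\overline G_r(\ell):=\int_\ell^{+\infty}\det(u\Lambda-r)\,\phi(u/\sigma)\,\dd u .
\]
Under $\HH_0$,
\[
S^{\mathrm{Rice}}:=\frac{\overline G_R(\lambda_1)}{\overline G_R(\lambda_2)}
\sim\mathcal U([0,1]).
\]
\end{theorem}

\begin{proof}
Condition on $(\hz,\hW)$, which fixes $\lambda_2$ and $R$. By \eqref{law} with
$\mu=0$, the conditional density of $\lambda_1$ is proportional to
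$\det(\ell\Lambda-R)\phi(\ell/\sigma)$ on $(\lambda_2,+\infty)$, where this
function is positive by Lemma~\ref{lem}$(b)$. So $S^{\mathrm{Rice}}$ is the
continuous conditional survival function of $\lambda_1$, evaluated at
$\lambda_1$. It is uniform conditionally, hence unconditionally.
\end{proof}

\subsection{The unknown variance case}\label{sec:unknown}

Assume now that the covariance has finite rank $m\ge d+2$. The conditions
$\mathrm{KL}_Z(N)$ and $\mathrm{ND}_Z(N)$ of \cite{ADM} give this with $m=2N$.
Let $(\mathcal H,\|\cdot\|)$ be the $m$-dimensional reproducing kernel Hilbert
space of $\rho$. Under $\HH_0$ and for fixed $z$, $X(z+\cdot)/\sigma$ is a
standard Gaussian vector of $\mathcal H$. Regression is then an orthogonal
projection, so $W_z/\sigma$ is a standard Gaussian vector of
$\mathcal H_0:=\mathcal H\cap\mathcal W$, a space of dimension $n:=m-d-1$.
By Proposition~\ref{prop}, $(\lambda_1,\hW)$ has a Lebesgue density on
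$\R\times\mathcal H_0$ proportional to
\begin{equation}\label{finite}
\det\big(\ell\Lambda-w''(0)\big)\,\1_{\{\ell>L(w)\}}\,
e^{-(\ell^2+\|w\|^2)/(2\sigma^2)} .
\end{equation}
The two variance estimators of \cite{ADM} are the mean squares of the
Karhunen--Lo\`eve coordinates of the residual, after regression on $(X(z),X'(z))$
or on $X(z)$ alone. At $z=\hz$ both residuals equal $\hW$, so the estimators are
\[
\widehat\sigma_|^2=\|\hW\|^2/n
\qquad\text{and}\qquad
\widehat\sigma^2=\|\hW\|^2/(m-1).
\]
Let $q_{m-1}(t)\propto(t^2+m-1)^{-m/2}$ be the Student density with $m-1$
degrees of freedom, and $\overline F_{m-1}$ its survival function.

\begin{theorem}\label{thm:trice}
Let $\overline J_r(\ell):=\int_\ell^{+\infty}\det(t\Lambda-r)\,
q_{m-1}\big(t\sqrt{(m-1)/n}\big)\,\dd t$. If the covariance has finite rank
$m\ge d+2$, then under $\HH_0$
\[
T^{\mathrm{Rice}}:=
\frac{\overline J_{R/\widehat\sigma_|}(\lambda_1/\widehat\sigma_|)}
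     {\overline J_{R/\widehat\sigma_|}(\lambda_2/\widehat\sigma_|)}
\sim\mathcal U([0,1]).
\]
\end{theorem}

\begin{proof}
In \eqref{finite} write $(\ell,w)=s\,(t,\omega)$ with $s>0$ and
$\|\omega\|^2=n$. The Jacobian is proportional to $s^n$, the determinant
contributes $s^d$, and $L$ is positively homogeneous. Moreover
\begin{equation}\label{radial}
\int_0^{+\infty}s^{m-1}e^{-s^2c/(2\sigma^2)}\,\dd s\ \propto\ c^{-m/2},
\qquad c>0 .
\end{equation}
So, given $\hW/\widehat\sigma_|=\omega$, the density of
$\lambda_1/\widehat\sigma_|$ is proportional to
$\det(t\Lambda-\omega''(0))(t^2+n)^{-m/2}$ on $(L(\omega),+\infty)$. Here
$\omega''(0)=R/\widehat\sigma_|$ and $L(\omega)=\lambda_2/\widehat\sigma_|$, and
we conclude as for Theorem~\ref{thm:rice}.
\end{proof}

\begin{remark}
This is \cite[Theorem~8]{ADM}. The statement there has the subscript $R$, but its
proof leads to $R/\widehat\sigma_|$, which is also the form used in \cite{ADD26}.
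\end{remark}

\section{Cancelling the determinant: the grid test}\label{sec:grid}

Let $H:=-X''(\hz)=\lambda_1\Lambda-R$, which is positive definite by
Remark~\ref{rem}. The Voronoi cell of the origin in $\Z^d$ for the metric $H$ is
\[
V(H):=\{x\in\R^d:\ 2k^\top Hx\le k^\top Hk\ \text{ for all }k\in\Z^d\}.
\]
Given $X$, draw $U$ uniformly in $V(H)$ and set
\[
\overline\lambda_2:=\lambda_2\vee\Big\{\lambda_1+\sup_{k\in\Z^d\setminus\{0\}}
\frac{k^\top X''(\hz)(k-2U)}{k^\top\Lambda k}\Big\}.
\]
In \cite{ADM} this variable arises as the limit in law of the second knot on
dyadic grids. We neither use nor reprove that convergence. The next two results
are \cite[Theorems~1 and~2]{ADM}; Appendix~\ref{app} derives them directly from
Proposition~\ref{prop}.

\begin{theorem}\label{thm:grid}
Under $\HH_0$,
\[
S^{\mathrm{Grid}}:=
\frac{\overline\Phi(\lambda_1/\sigma)}{\overline\Phi(\overline\lambda_2/\sigma)}
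\sim\mathcal U([0,1]).
\]
In the model \eqref{model}, $\P\{S^{\mathrm{Grid}}\le\alpha\}\ge\alpha$ for every
mean of $Z$ and every $\alpha\in(0,1)$.
\end{theorem}

\begin{theorem}\label{thm:tgrid}
If the covariance has finite rank $m\ge d+2$, then under $\HH_0$
\[
T^{\mathrm{Grid}}:=
\frac{\overline F_{m-1}(\lambda_1/\widehat\sigma)}
     {\overline F_{m-1}(\overline\lambda_2/\widehat\sigma)}
\sim\mathcal U([0,1]).
\]
\end{theorem}

\section{Application to Super-Resolution}\label{sec:SR}

Let $N=2f_c+1\ge3$ and $Z(t)=N^{-1/2}\sum_{|k|\le f_c}y_ke^{\imath kt}$ in
\eqref{model}, where the real and imaginary parts of the $y_k$ are independent
Gaussian variables of variance $\sigma^2$. Then
$\Gamma(t)=N^{-1}\sum_{|k|\le f_c}e^{\imath kt}$ has modulus less than one for
$t\ne0$, and the covariance of $X$ has rank $m=2N$. Nothing else has to be
checked for the four theorems to apply.

Here $\Lambda=\mathrm{diag}(\alpha_1,1)$ with $\alpha_1=f_c(f_c+1)/3$, and
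$R_{22}=0$ because $\partial_\theta^2X=-X$. With $\alpha_2:=-R_{11}$ and
$\alpha_3:=R_{12}$ we get $\det(u\Lambda-R)=\alpha_1u^2+\alpha_2u-\alpha_3^2$.
Integrating recovers the closed form of \cite[Section~6]{ADM},
\[
\sigma^{-1}\overline G_R(\ell)=
\sigma(\alpha_1\ell+\alpha_2)\,\phi(\ell/\sigma)
+(\alpha_1\sigma^2-\alpha_3^2)\,\overline\Phi(\ell/\sigma).
\]

\appendix
\section{Proofs for the grid test}\label{app}

\subsection{Proof of Theorem~\ref{thm:grid}: exactness}

The integer translates of $V(H)$ tile $\R^d$ up to a null set, so $V(H)$ has
volume one. Given $X$, the vector $\xi:=HU$ therefore has density $1/\det H$ on
the set $H\,V(H)$. Put
\[
\kappa(w,v):=\sup_{k\in\Z^d\setminus\{0\}}
\frac{k^\top w''(0)k+2k^\top v}{k^\top\Lambda k},
\qquad \overline L(w,v):=L(w)\vee\kappa(w,v).
\]
Substituting $H=\lambda_1\Lambda-\hW''(0)$ in the definitions gives
\[
H\,V(H)=\{v:\ \kappa(\hW,v)\le\lambda_1\}
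\qquad\text{and}\qquad
\overline\lambda_2=\overline L(\hW,\xi).
\]
When we multiply \eqref{law} by the conditional density of $\xi$, the
determinants cancel. Hence the law of $(\lambda_1,\xi,\hz,\hW)$ is
\begin{equation}\label{gridlaw}
\1_{\{\ell>\overline L(w,v)\}}\,\phi\Big(\frac{\ell-\mu(z)}{\sigma}\Big)\,
\dd\ell\,\dd v\ \nu(\dd z,\dd w).
\end{equation}
Given $(\xi,\hz,\hW)$, the variable $\lambda_1$ is thus
$\mathcal N(\mu(\hz),\sigma^2)$ truncated to $(\overline\lambda_2,+\infty)$. When
$\mu=0$, $S^{\mathrm{Grid}}$ is its conditional survival function evaluated at
$\lambda_1$, and is uniform. \qed

\subsection{Proof of Theorem~\ref{thm:grid}: unbiasedness}\label{app:unb}

With \eqref{gridlaw} at hand, we can follow the finite-dimensional argument of
\cite[Section~2]{ADM18}. It uses Anderson's inequality, see \cite{An} and
\cite[Section~2.8]{Bo}, in this form: \emph{if $\eta$ is a centered Gaussian
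process with continuous paths on $\T$ and $\mu$ is continuous, then
$\P\{\|\eta+s\mu\|_\infty\le x\}$ is non-increasing in $s\ge0$, for every $x$.}

By scaling, take $\sigma=1$. In the model \eqref{model} we have
$X(t,\theta+\pi)=-X(t,\theta)$, so $\lambda_1=\|X\|_\infty\ge0$. Let
\[
\tau(\ell):=\overline\Phi^{-1}\big(\alpha\overline\Phi(\ell)\big),
\qquad h(\ell):=\tau(\ell)-\ell>0 .
\]
The function $h$ is continuous. It is at most $\sqrt{2\log(1/\alpha)}$ on
$[0,+\infty)$, because
$\overline\Phi(\ell+x)\le e^{-x^2/2}\,\overline\Phi(\ell)$ for $\ell,x\ge0$.
Since $\phi(\tau)\tau'=\alpha\phi$, the substitution $x=\tau(\ell)$ gives, for all
real $a$ and $c$,
\[
\int_{\tau(a)}^{+\infty}\phi(x-c)\,\dd x
=\alpha\int_a^{+\infty}e^{c\,h(\ell)}\phi(\ell-c)\,\dd\ell .
\]
The event $\{S^{\mathrm{Grid}}\le\alpha\}$ is
$\{\lambda_1\ge\tau(\overline\lambda_2)\}$, so \eqref{gridlaw} yields
\begin{equation}\label{power}
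\P\{S^{\mathrm{Grid}}\le\alpha\}=\alpha\,\E\,e^{\mu(\hz)h(\lambda_1)}
\ge\alpha+\alpha\,\E\big[\mu(\hz)h(\lambda_1)\big].
\end{equation}
Let $g\ge0$ be continuous with compact support and let $\Psi$ be a primitive of
$g$. For $0<\delta<1$, Anderson's inequality and evaluation at $\hz$ give
\[
\E\,\Psi(\lambda_1)\ \ge\ \E\,\Psi\big(\|X-\delta\mu\|_\infty\big)
\ \ge\ \E\,\Psi\big(\lambda_1-\delta\mu(\hz)\big).
\]
Divide the difference of the outer terms by $\delta$ and let $\delta\downarrow0$.
By bounded convergence, $\E[\mu(\hz)g(\lambda_1)]\ge0$. Letting $g\uparrow h$
shows that the last term of \eqref{power} is non-negative. \qed

\subsection{Proof of Theorem~\ref{thm:tgrid}}

By \eqref{gridlaw}, under $\HH_0$ the triple $(\lambda_1,\xi,\hW)$ has a density on
$\R\times\R^d\times\mathcal H_0$ proportional to
$\1_{\{\ell>\overline L(w,v)\}}e^{-(\ell^2+\|w\|^2)/(2\sigma^2)}$. Write
$(\ell,v,w)=s\,(t,u,\omega)$ with $s>0$ and $\|\omega\|^2=m-1$. The Jacobian is
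proportional to $s^{m-1}$ and $\overline L$ is positively homogeneous. By
\eqref{radial}, given $(\xi,\hW)/\widehat\sigma$, the density of
$\lambda_1/\widehat\sigma$ is proportional to $q_{m-1}$ on
$(\overline\lambda_2/\widehat\sigma,+\infty)$. So $T^{\mathrm{Grid}}$ is its
conditional survival function evaluated at $\lambda_1/\widehat\sigma$, and is
uniform. \qed

\end{document}
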